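\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,stmaryrd}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\title{Process-Level Large Deviations for Long Range Dependent\\ Infinitely Divisible Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
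Let $(X_k)$ be a stationary infinitely divisible process without Gaussian component. Long memory is known to slow down the large deviations of the partial sums of some of these processes. We treat the whole empirical process, and hence all bounded continuous nonlinear statistics. For every mixing process, and every sublinear speed at which the L\'evy measure satisfies a Cram\'er-type condition, we prove that the large deviation problem is equivalent to a deterministic one: the cheapest way to produce an atypical empirical process is to change the L\'evy measure, and the price is the Poisson entropy. We solve the deterministic problem for processes driven by aperiodic null-recurrent Markov chains with return time index $0<\alpha\le1$. The result is a large deviation principle of Donsker--Varadhan type, with the wandering rate as its speed and with an explicit rate function. When the process depends on finitely many states of a countable chain, the weights need no moments at all, so that stable processes are included.
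\end{abstract}

\section{Introduction}

A process $X=(X_k,\,k\in\Z)$ is called infinitely divisible (ID) if, for each $r\ge1$, it has the law of a sum of $r$ i.i.d.\ processes. Apart from a Gaussian part, which we leave aside throughout, such a process is a superposition of the points of a Poisson process on path space. The intensity of the points is the L\'evy measure; see \citet{maruyama}. Stable processes, shot noises and occupation numbers of independent particles all arise in this way. A guiding idea in the study of stationary ID processes is that memory can be read from the action of the shift on the L\'evy measure, and that long memory shows itself through a change in the limit theorems; see \citet{samorodnitsky} and \citet{owada}.

We are concerned with large deviations. Random elements $Y_n$ of a metric space obey the \emph{large deviation principle} (LDP) with speed $b_n$ and lower semicontinuous rate function $I$ if
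\[
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac1{b_n}\log P(Y_n\in A)\le\limsup_{n\to\infty}\frac1{b_n}\log P(Y_n\in A)\le-\inf_{\bar A}I
\]
for all Borel sets $A$. The rate function is \emph{good} if its level sets are compact. A process-level LDP is one for the empirical process $n^{-1}\sum_{k\le n}\delta_{\theta^kX}$, where $\theta$ is the shift. It governs all averages of bounded continuous functions of the process at once. For Gaussian sequences with continuous spectral density it holds with speed $n$, by \citet{dv85}.

Under long memory, most of what is known concerns linear statistics. \citet{gs} treat partial sums of moving averages. \citet{cox}, \citet{lee} and \citet{benois} treat occupation times of independent particles. For recurrent particles the speed is $n/\gamma(n)$, where $\gamma(n)$ is the expected occupation time of one particle; for transient particles it is linear, see also \citet{dv87}. Our starting point is \citet{ghosh}, who proves a functional LDP for the partial sums of light-tailed ID processes driven by null-recurrent Markov chains, and points to the difficulty of a general theory for ID processes. Linear statistics of an ID process are again ID, so their Laplace transforms are known exactly. This tool is lost for a statistic as simple as the fraction of time that the process spends at zero. Nonlinear statistics have been handled at sublinear speed in particular models. \citet{bd} treat lattice Gaussian fields, and \citet{sznitman} treats monotone local functions of random interlacements. \citet{seo} use hydrodynamic large deviations to treat local functions of one-dimensional symmetric zero-range processes, which include independent nearest neighbour walks on a torus.

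We prove two theorems. The first, Theorem \ref{thm:general}, applies to every mixing ID process, at every speed $b_n=o(n)$ at which one nonnegative linear statistic satisfies Cram\'er's condition. It assumes no Markov structure, no regular variation and no rate of mixing. It says that the Laplace functional of the empirical process is given, to leading order, by optimizing over changes of the L\'evy measure alone. Consequently the process-level LDP is \emph{equivalent} to the $\Gamma$-convergence of explicit deterministic functionals. This is a long memory phenomenon: at speed $n$ the statement is false already for i.i.d.\ sequences. The second, Theorem \ref{thm:markov}, computes the limit for processes driven by null-recurrent chains. It gives the process-level LDP with speed $n/\gamma(n)$ and an explicit rate function. To our knowledge this is the first process-level LDP at sublinear speed for these processes, and in particular for the long memory stable processes of \citet{rs}.

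The first theorem is a mean-field formula. The principle that a functional with few possible gradients has a mean-field free energy is due to \citet{cd}, and was developed by \citet{eldan}, \citet{austin} and \citet{augeri}. The use of a trace bound to count gradients appears in \citet{bm}. Those results are stated for finite products, and we do not invoke them. We use instead the stochastic control representation of Poisson functionals, as in \citet{bdm} and \citet{kl}. The main observations are that empirical characteristic functions are averages of multiplicative martingales, and that mixing alone makes the set of their possible compensators small enough for a union bound at any sublinear speed.

Section \ref{sec:background} collects notation and known facts. Section \ref{sec:results} describes the processes and states the results, which are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} contains examples, two of which show the role of the hypotheses.

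\section{Notation and Background}\label{sec:background}

\subsection{Stationary ID Processes}
Let $m$ be a $\sigma$-finite measure on a standard Borel space $S$, and let $x=(x_k):S\to\R^\Z$ be measurable. Suppose that $m\circ x^{-1}$ is invariant under the left shift $\theta$ and that $\int(x_0^2\wedge1)\,dm<\infty$. Let $N$ be a Poisson random measure with intensity $m$, write $\llbracket y\rrbracket=y/(|y|\vee1)$, fix $c\in\R$ and put
\begin{equation}\label{eq:X}
X_k=c+\int\llbracket x_k\rrbracket\,d(N-m)+\int\big(x_k-\llbracket x_k\rrbracket\big)\,dN .
\end{equation}
Adding a point $s$ to $N$ adds $x(s)$ to $X$. By \citet{maruyama}, every stationary ID process without Gaussian part has this form. His criterion for mixing can be written as
\begin{equation}\label{eq:mixing}
\int(|x_0|\wedge1)(|x_j|\wedge1)\,dm\longrightarrow0\qquad\text{as }j\to\infty,
\end{equation}
and we use mixing only in this form.

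For a finitely supported $\xi\in\R^\Z$ let $e_\xi(y)=\exp(i\sum_j\xi_jy_j)$ and $g_k=g_k^\xi=e_\xi(\theta^kx)-1$. Then
\begin{equation}\label{eq:g}
|g_k|\le C_\xi\sum_{j:\,\xi_j\ne0}(|x_{k+j}|\wedge1),\qquad \re g_k=-\tfrac12|g_k|^2 .
\end{equation}
We write $Ee_\xi(X)=e^{\Psi(\xi)}$, where $\Psi$ is the L\'evy--Khintchine exponent.

\subsection{Changing the L\'evy Measure}
Let $\cH$ be the set of bounded measurable $h:S\to[0,\infty)$ that equal $1$ outside a set of finite measure. Put
\[
H(h)=\int\ell(h)\,dm,\qquad \ell(h)=h\log h-h+1,\qquad \psi(y)=e^y-1-y .
\]
Let $P_h$ be the law under which $N$ is Poisson with intensity $h\,dm$. Its relative entropy with respect to $P$ is $H(h)$, so for bounded random variables $F$
\begin{equation}\label{eq:entropy}
E_hF\le H(h)+\log Ee^F .
\end{equation}
Under $P_h$ the process \eqref{eq:X} is still ID, though no longer stationary, and
\begin{equation}\label{eq:w}
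w_k(h):=E_he_\xi(\theta^kX)=\exp\Big(\Psi(\xi)+\int g_k(h-1)\,dm\Big).
\end{equation}
The exponent has nonpositive real part, and hence
\begin{equation}\label{eq:wlip}
|w_k(h)-w_k(h')|\le\Big|\int g_k(h-h')\,dm\Big| .
\end{equation}
We shall often use Young's inequality and an elementary bound:
\begin{equation}\label{eq:young}
y(h-1)\le\ell(h)+\psi(y),\qquad \psi(y)\le\psi(|y|)\le y^2e^{|y|}\qquad(y\in\R,\ h\ge0).
\end{equation}

\subsection{The Empirical Process}
Let $\cM$ be the Polish space of probability measures on $[0,1]\times\R^\Z$ whose first marginal is Lebesgue measure, with the weak topology. We keep track of time and define the empirical process as
\[
R_n(dt,dy)=dt\,\delta_{\theta^{\lceil nt\rceil}X}(dy)\in\cM .
\]
Its mean under $P_h$ is denoted by $\bar R_n^h$. For a function $V$ on $[0,1]$ we write $V_{n,k}=n\int_{(k-1)/n}^{k/n}V(t)\,dt$. Thus $R_n(v\otimes e_\xi)=n^{-1}\sum_{k=1}^nv_{n,k}\,e_\xi(\theta^kX)$.

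Functions $I_n:\cM\to[0,\infty]$ \emph{$\Gamma$-converge} to $I$ if $\liminf I_n(R^{(n)})\ge I(R)$ whenever $R^{(n)}\to R$, and if for each $R$ there is such a sequence with $I_n(R^{(n)})\to I(R)$. The limit is lower semicontinuous. Every sequence has a $\Gamma$-convergent subsequence, and it $\Gamma$-converges if all subsequential limits agree; see \citet[Chapters 6--8]{dalmaso}.

\subsection{Renewal Sequences}
The next theorem is due to \citet{gl} for $\alpha<1$ and to \citet{erickson} for $\alpha=1$. The asymptotics of $\gamma$ follow from Karamata's Tauberian theorem.

\begin{theorem}\label{thm:renewal}
Let $T$ be a positive integer-valued random variable whose support has greatest common divisor $1$. Suppose that $ET=\infty$ and that $P(T>n)$ is regularly varying of index $-\alpha$, where $0<\alpha\le1$. Let $(u_k)$ be the associated renewal sequence and $\gamma(n)=\sum_{k=0}^nu_k$. Then $u_k\to0$, $\gamma$ is regularly varying of index $\alpha$, and
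\[
\liminf_{k\to\infty}\frac{ku_k}{\gamma(k)}=\alpha,\qquad
\frac n{\gamma(n)}\sim\Gamma(1+\alpha)\Gamma(2-\alpha)\sum_{k=0}^{n-1}P(T>k).
\]
\end{theorem}

\section{Long Range Dependent ID Processes}\label{sec:results}

\subsection{Mixing Processes at Sublinear Speeds}
Let $X$ be as in \eqref{eq:X}. For a speed $b_n>0$ define
\[
\beta_n(s)=\frac{b_n}n\sum_{k=1}^n\big(|x_k(s)|\wedge1\big).
\]

\begin{assumption}\label{ass:cramer}
We have $b_n\to\infty$, $b_n/n\to0$, and
\begin{equation}\label{eq:cramer}
\sup_n\frac1{b_n}\int\beta_n^2e^{\lambda\beta_n}\,dm<\infty\qquad\text{for every }\lambda>0 .
\end{equation}
\end{assumption}

Condition \eqref{eq:cramer} says that the logarithmic moment generating function of $\int\beta_n\,d(N-m)$ is $O(b_n)$ at every point. Since $y^2e^{\lambda y}$ is increasing and convex on $[0,\infty)$, the condition is inherited by anything dominated by a fixed linear combination of functions that satisfy it. By \eqref{eq:g} this applies to $(b_n/n)\sum_{k=1}^n|g_k^\xi|$.

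\begin{theorem}[Variational formula]\label{thm:general}
Let $X$ be a mixing stationary ID process without Gaussian part, and let Assumption \ref{ass:cramer} hold. Then $(R_n)$ is exponentially tight at speed $b_n$, and for every bounded continuous $\Phi:\cM\to\R$,
\begin{equation}\label{eq:main}
\frac1{b_n}\log E\,e^{b_n\Phi(R_n)}-\sup_{h\in\cH}\Big\{\Phi(\bar R_n^h)-\frac{H(h)}{b_n}\Big\}\longrightarrow0 .
\end{equation}
Moreover, $(R_n)$ obeys the LDP with speed $b_n$ and rate function $I$ if and only if the functions
\[
I_n(R)=\inf\big\{H(h)/b_n:\ h\in\cH,\ \bar R_n^h=R\big\}
\]
$\Gamma$-converge to $I$. In that case $I$ is good.
\end{theorem}

\subsection{The Markov Set Up}
Let $(Z_k)$ be a Harris recurrent Markov chain on a standard Borel space $E$, with invariant measure $\pi$. Let $a\subset E$ be an atom, that is, a set from all of whose points the transition law is the same, and normalize $\pi(a)=1$. Put $T=\min\{k\ge1:Z_k\in a\}$ and $u_k=P_a(Z_k\in a)$. Let $\mu$ be the shift invariant measure on $E^\Z$ under which the coordinates form this chain with marginal $\pi$.

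Given a L\'evy measure $\rho\ne0$ on $\R\setminus\{0\}$ and a measurable $f:E\to\R$ with $\pi(f\ne0)>0$, we take in \eqref{eq:X}
\[
S=\R\times E^\Z,\qquad m=\rho\otimes\mu,\qquad x_k(z,s)=zf(s_k).
\]
A point $(z,s)$ is a particle with weight $z$ and trajectory $s$. This is the model of \citet{ghosh}. For $F:E\to[0,\infty)$ define
\[
\|F\|_*=\sup_{y\in E}E_y\sum_{k=0}^TF(Z_k),\qquad\text{and let}\qquad\kappa(z)=\big\||zf|\wedge1\big\|_* .
\]
The cycle formula $\pi(F)=E_a\sum_{k=1}^TF(Z_k)$ shows that both $\pi(F)$ and $\sup F$ are at most $\|F\|_*$. The function $\kappa$ is positive for $z\neq0$ and nondecreasing in $|z|$. We make two assumptions.
\begin{enumerate}[S1.]
\item The law of $T$ under $P_a$ satisfies the hypotheses of Theorem \ref{thm:renewal}.
\item $\int\kappa(z)^2\exp(\kappa(z)^p)\,\rho(dz)<\infty$ for some $p>1/\alpha$.
\end{enumerate}
If $\|\,|f|\,\|_*<\infty$, then S2 holds as soon as $\int_{|z|>1}\exp(|z|^p)\,\rho(dz)<\infty$ for some $p>1/\alpha$. If $\|\one_{\{f\ne0\}}\|_*<\infty$ and $f$ is bounded, then $\kappa(z)\le C(|z|\wedge1)$ and S2 holds for \emph{every} L\'evy measure $\rho$.

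\subsection{The Large Deviation Principle}
Put $G_\xi(z)=\int g_0^\xi(z,s)\,\mu(ds)$, so that $|G_\xi|\le C_\xi'\kappa$. For $q:\R\to[0,\infty)$ with $\int\kappa|q-1|\,d\rho<\infty$, let $P^q$ be the law on $\R^\Z$ with exponent
\[
\Psi(\xi)+\int G_\xi(z)\big(q(z)-1\big)\,\rho(dz).
\]
This is the stationary process built from the same chain and the same $f$, with $\rho$ replaced by $q\,d\rho$ and with $c$ replaced by $c+\int\llbracket x_0\rrbracket(q-1)\,dm$. Now let the weights depend on time. Denote by $\cQ$ the set of measurable $q:[0,1]\times\R\to[0,\infty)$ with $\iint\kappa|q-1|\,dt\,d\rho<\infty$, and for $q\in\cQ$ put
\[
R^q(dt,dy)=dt\,P^{q(t,\cdot)}(dy).
\]
For real $V\in C[0,1]$ and $u\in L^1[0,1]$ define
\begin{align}
\Lambda(V)&=\sum_{j\ge1}\int_{0<t_1<\dots<t_j<1}\ \prod_{i=1}^jV(t_i)\prod_{i=1}^{j-1}\alpha(t_{i+1}-t_i)^{\alpha-1}\,dt_1\cdots dt_j,\label{eq:Lambda}\\
J(u)&=\sup_{V\in C[0,1]}\Big\{\int_0^1Vu\,dt-\Lambda(V)\Big\}.\nonumber
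\end{align}
The $j$th term of \eqref{eq:Lambda} has modulus at most $\|V\|_\infty^j\Gamma(1+\alpha)^{j-1}/\Gamma(2+(j-1)\alpha)$, so $\Lambda$ is finite and continuous. Finally let
\[
\cI(q)=\int J\big(q(\cdot,z)\big)\,\rho(dz),\qquad q\in\cQ .
\]

\begin{theorem}[Process-level LDP]\label{thm:markov}
Under S1 and S2, $(R_n)$ obeys the LDP in $\cM$ with speed $b_n=n/\gamma(n)$ and good rate function
\[
I(R)=\inf\{\cI(q):\ q\in\cQ,\ R^q=R\}.
\]
\end{theorem}

\begin{corollary}[Functional LDP for nonlinear sums]\label{cor:functional}
Assume S1 and S2, and let $\varphi:\R^\Z\to\R$ be bounded and continuous. The polygonal interpolations of $t\mapsto n^{-1}\sum_{k\le nt}\varphi(\theta^kX)$ obey the LDP in $C[0,1]$ with speed $n/\gamma(n)$ and good rate function
\[
\eta\mapsto\inf\Big\{\cI(q):\ q\in\cQ,\ \ \eta(t)=\int_0^tP^{q(t',\cdot)}(\varphi)\,dt'\ \text{ for all }t\Big\}.
\]
\end{corollary}

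\begin{remark}\label{rem:speed}
The \emph{wandering rate} is the $\mu$-measure of the paths that visit $a$ during $[1,n]$. It equals $\sum_{k<n}P_a(T>k)$, which by Theorem \ref{thm:renewal} is asymptotic to a constant times $b_n$. The LDP is not degenerate at this speed. Since $\Lambda(V)=\int V+O(\|V\|_\infty^2)$ near $0$, $J$ vanishes only at $u\equiv1$. The infimum defining $I$ is attained, by Lemmas \ref{lem:liminf} and \ref{lem:recovery}, so $I$ vanishes only at the typical value $R^1$. On the other hand, multiplying the intensity by a constant on the visiting paths with $|z|>\epsilon$ costs entropy $O(b_n)$. By Lemma \ref{lem:liminf}, $I$ is therefore finite at $R^q$ whenever $q$ is constant on $\{|z|>\epsilon\}$ and equal to $1$ elsewhere.
\end{remark}

\begin{remark}
Theorem \ref{thm:markov} describes what an atypical stretch of the process looks like. Near each macroscopic time it is a stationary ID process driven by the \emph{same} chain. Only the density of the weights can change, and any other local behaviour is superexponentially unlikely at speed $b_n$. The cost depends on the chain only through $\alpha$.
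\end{remark}

\begin{remark}
No assumption on hitting times from distant parts of $E$, such as the partition condition of \citet{ghosh}, is needed. Our results concern bounded continuous statistics, and we make no claim about unbounded ones. We do not treat $\alpha=0$, which includes the planar random walk. There the normalized local times are asymptotically exponential, and \eqref{eq:cramer} fails for large $\lambda$.
\end{remark}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:markov}}\label{sec:proofs}

Each theorem is first deduced from a series of lemmas, which are proved afterwards. The letter $C$ denotes constants that do not depend on $n$.

\subsection{Mixing Processes}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Exponential tightness is Lemma \ref{lem:tight}. Let $\Phi$ be bounded and continuous, put $M=\|\Phi\|_\infty$, and let $\cK$ be the compact set given by that lemma for $C_0=2M+1$. The continuous functions $R\mapsto R(v\otimes e_\xi)$, with $v\in C[0,1]$ and $|v|\le1$, separate the points of $\cM$. By the Stone--Weierstrass theorem, for each $\epsilon>0$ there is a polynomial in the real and imaginary parts of finitely many of them that is within $\epsilon$ of $\Phi$ on $\cK$. Truncate it at $\pm M$ and call the result $\Phi'$. By Lemma \ref{lem:cylinder}, \eqref{eq:main} holds for $\Phi'$.

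For both $\Phi$ and $\Phi'$ the supremum in \eqref{eq:main} may be restricted to $H(h)\le2Mb_n$, by comparison with $h=1$. For such $h$ we have $\bar R_n^h\in\cK$, so the two suprema differ by at most $\epsilon$. Both expectations in \eqref{eq:main} are at least $e^{-Mb_n}$, and the event $\{R_n\notin\cK\}$ contributes at most $e^{-(M+1-o(1))b_n}$ to each. So the two logarithmic terms differ by at most $\epsilon+o(1)$. This proves \eqref{eq:main}.

The supremum in \eqref{eq:main} equals $\sup(\Phi-I_n)$. By Lemma \ref{lem:tight}, for each $C_0$ the sets $\{I_n\le C_0\}$ lie in one compact set. If $I_n$ $\Gamma$-converges to $I$, it follows that $I$ is good and that $\sup(\Phi-I_n)\to\sup(\Phi-I)$. Then \eqref{eq:main} is the Laplace principle with rate function $I$, which implies the LDP \citep[Theorem 1.2.3]{de}. Conversely, suppose that the LDP holds with rate function $I$. By what we have just shown, it holds along any $\Gamma$-convergent subsequence with the $\Gamma$-limit as rate function. Rate functions are unique, so every such limit is $I$.
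\end{proof}

We need one fact about point processes. Suppose that a point process $\mathcal N$ on $[0,1]\times S_0$, where $m(S_0)<\infty$, has a bounded predictable intensity $h_t(s)\,dt\,m(ds)$. If $\Theta$ is real, bounded and predictable, then the exponential supermartingale gives
\begin{equation}\label{eq:supermart}
E\exp\Big(\iint\Theta\,(d\mathcal N-h\,dt\,dm)-\iint\psi(\Theta)\,h\,dt\,dm\Big)\le1 .
\end{equation}
The following lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:poisson}
Let $m(S_0)<\infty$. Give the points of $N$ in $S_0$ independent uniform arrival times in $[0,1]$, and let $N_t$ consist of those that have arrived by time $t$. Let $F$ be a bounded measurable function of a finite configuration on $S_0$, with $|F(\eta+\delta_s)-F(\eta)|\le d(s)$ for a bounded function $d$. Write $F$ also for $F(N_1)$.
\begin{enumerate}[(a)]
\item We have $\log Ee^{F-EF}\le\int\psi(d)\,dm$ and $\operatorname{Var}F\le\int d^2\,dm$. The same bounds hold for a bounded function $F(X)$ such that $|F(y+x(s))-F(y)|\le d(s)$ for all $y\in\R^\Z$ and $s\in S$.
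\item Under $dQ=e^F\,dP/Ee^F$, the arrivals have a predictable intensity $h_t(s)\,dt\,m(ds)$ with $e^{-d}\le h_t\le e^d$. With $h_t=1$ outside $S_0$,
\[
\log Ee^F=E_Q\Big[F-\int_0^1H(h_t)\,dt\Big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $U(t,\eta)=EF(\eta+N_1-N_t)$. The martingale $U(t,N_t)$ is the compensated integral of $U(t,N_{t-}+\delta_s)-U(t,N_{t-})$, which is bounded by $d(s)$. Apply \eqref{eq:supermart} and the $L^2$ isometry. For $F(X)$, condition on the restriction of $N$ to $S_0$, let $S_0\uparrow S$, and use martingale convergence.

(b) Now put $U(t,\eta)=Ee^{F(\eta+N_1-N_t)}$ and $h_t(s)=U(t,N_{t-}+\delta_s)/U(t,N_{t-})$. The bounds on $h_t$ are clear. Since $\partial_tU(t,\eta)=-\int_{S_0}(U(t,\eta+\delta_s)-U(t,\eta))\,m(ds)$, following $\log U(t,N_t)$ from $t=0$ to $t=1$ gives
\[
F-\log Ee^F=\sum_{\text{arrivals }(t,s)}\log h_t(s)-\int_0^1\!\!\int_{S_0}(h_t-1)\,dm\,dt .
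\]
By Girsanov's theorem for point processes \citep{jacod}, $h$ is the intensity under $Q$. Take the $Q$-expectation of the last display.
\end{proof}

\begin{lemma}\label{lem:tight}
Under Assumption \ref{ass:cramer}, for every $C_0>0$ there is a compact $\cK\subset\cM$ such that $\limsup b_n^{-1}\log P(R_n\notin\cK)\le-C_0$, and such that $\bar R_n^h\in\cK$ whenever $H(h)\le C_0b_n$.
\end{lemma}

\begin{proof}
For $K\ge1$ let $\chi_K(y)=(|y|/K)\wedge1$ and $\bar\chi_{K,j}=n^{-1}\sum_{k=1}^n\chi_K(X_{k+j})$. Since $\chi_K$ is subadditive, adding a point changes $b_n\bar\chi_{K,j}$ by at most $(b_n/n)\sum_k\chi_K(x_{k+j})$. This has the same distribution under $m$ as its version $\beta_n^K$ with $j=0$. We have
\[
\beta_n^K\le\beta_n,\qquad\beta_n^K\le K^{-1/2}\beta_n+\beta_n',\qquad\text{where }\ \beta_n'=\frac{b_n}n\#\{k\le n:|x_k|>\sqrt K\}\le\beta_n .
\]
Hence $\psi(\lambda\beta_n^K)\le\lambda^2(K^{-1/2}\beta_n+\beta_n')\beta_ne^{\lambda\beta_n}$. By the Cauchy--Schwarz inequality and \eqref{eq:cramer},
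\[
\int\beta_n'\beta_ne^{\lambda\beta_n}\,dm\le\Big(\int\beta_n'\,dm\int\beta_n^3e^{2\lambda\beta_n}\,dm\Big)^{1/2}\le C_\lambda b_n\,m(|x_0|>\sqrt K)^{1/2}.
\]
Also $E\bar\chi_{K,j}=E\chi_K(X_0)\to0$ as $K\to\infty$. So Lemma \ref{lem:poisson}(a) gives, for each $\lambda>0$,
\[
\lim_{K\to\infty}\ \sup_{n,j}\ b_n^{-1}\log E\exp(\lambda b_n\bar\chi_{K,j})=0 .
\]
For $i\ge1$ choose $K_i$ so that this supremum is at most $1$ when $\lambda=i(C_0+1+i)$. Let $\cK$ be the set of $R$ with $\int\chi_{K_i}(y_j)\,dR\le1/i$ for all $i\ge1$ and $|j|\le i$. It is closed and tight, hence compact. Markov's inequality gives $P(R_n\notin\cK)\le\sum_i(2i+1)e^{-(C_0+i)b_n}$. If $H(h)\le C_0b_n$, then \eqref{eq:entropy} gives $E_h\bar\chi_{K_i,j}\le1/i$.
\end{proof}

The next lemma is the only place where mixing and the condition $b_n=o(n)$ are used. On $\mathbb C^n$ write $\|w\|=n^{-1}\sum_k|w_k|$, and write $|w|_2$ for the Euclidean norm.

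\begin{lemma}\label{lem:net}
Assume the hypotheses of Theorem \ref{thm:general} and fix $\xi$, $B>0$ and $\delta>0$. The set
\[
\mathcal W_n=\Big\{(w_k(h))_{1\le k\le n}:\ h\in\cH,\ \int(h-1)^2\,dm\le Bb_n\Big\}
\]
contains a $\delta$-net for $\|\cdot\|$ with $e^{o(b_n)}$ elements.
\end{lemma}

\begin{proof}
Let $\sigma_j=\int|g_0||g_j|\,dm$. By \eqref{eq:mixing} and \eqref{eq:g}, $\sigma_j\to0$ as $|j|\to\infty$. By stationarity and \eqref{eq:cramer},
\[
n\sum_{|j|\le n}\sigma_j\le\int\Big(\sum_{k=1}^{2n}|g_k|\Big)^2dm\le4\int\Big(\sum_{k=1}^n|g_k|\Big)^2dm\le\frac{Cn^2}{b_n}.
\]
Define $A:L^2(m)\to\mathbb C^n$ by $(Au)_k=\int g_ku\,dm$. The matrix $\Sigma=AA^*$ satisfies $|\Sigma_{kl}|\le\sigma_{k-l}$, so its operator norm is at most $Cn/b_n$. For each $\epsilon>0$ only finitely many $\sigma_j$ exceed $\epsilon$. Therefore
\[
\operatorname{tr}\Sigma^2\le n\sum_{|j|\le n}\sigma_j^2\le n\Big(\frac{C\epsilon n}{b_n}+C_\epsilon\Big),
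\]
and since $n/b_n\to\infty$ we get $\operatorname{tr}\Sigma^2=o(n^2/b_n)$.

Fix $\epsilon>0$ and let $\Pi$ be the spectral projection of $\Sigma$ on the eigenvalues above $\epsilon n/b_n$. Its rank is $r_n\le(b_n/\epsilon n)^2\operatorname{tr}\Sigma^2=o(b_n)$. If $\int(h-1)^2\,dm\le Bb_n$, then
\[
|(1-\Pi)A(h-1)|_2^2\le\epsilon Bn,\qquad|\Pi A(h-1)|_2^2\le CBn .
\]
The ball of radius $\sqrt{CBn}$ in the range of $\Pi$ is covered by at most $(1+2\sqrt{C/\epsilon})^{2r_n}=e^{o(b_n)}$ balls of radius $\sqrt{\epsilon Bn}$. If $\Pi A(h-1)$ and $\Pi A(h'-1)$ lie in the same ball, then \eqref{eq:wlip} gives
\[
\|w(h)-w(h')\|\le n^{-1/2}|A(h-h')|_2\le4\sqrt{\epsilon B}.
\]
Take $4\sqrt{\epsilon B}\le\delta$ and pick one admissible $h$ for each ball that has one.
\end{proof}

\begin{lemma}\label{lem:cylinder}
Assume the hypotheses of Theorem \ref{thm:general}. Then \eqref{eq:main} holds for
\[
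\Phi(R)=\phi\big(R(v^1\otimes e_{\xi^1}),\dots,R(v^p\otimes e_{\xi^p})\big),
\]
where the $v^i$ are continuous with $|v^i|\le1$, and $\phi$ is a real Lipschitz function on the closed unit polydisc of $\mathbb C^p$.
\end{lemma}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant of $\phi$ for the $\ell^1$ norm, and put
\[
d_n=L\,\frac{b_n}n\sum_{i=1}^p\sum_{k=1}^n|g_k^{\xi^i}| .
\]
This function is bounded for each $n$, and by \eqref{eq:cramer} there is $B$ with
\begin{equation}\label{eq:B}
\int d_n^2e^{2d_n}\,dm\le Bb_n\qquad\text{for all }n .
\end{equation}

\textit{Step 1: the lower bound.} Let $h\in\cH$, and let $h'\in\cH$ be $h$ truncated to the interval $[e^{-d_n},e^{d_n}]$. By \eqref{eq:wlip} and because $\ell'=\log$,
\[
b_n|\Phi(\bar R_n^h)-\Phi(\bar R_n^{h'})|\le\int d_n|h-h'|\,dm\le H(h)-H(h').
\]
So the supremum in \eqref{eq:main} may be restricted to $h\le e^{d_n}$. For such $h$, apply Lemma \ref{lem:poisson}(a) with intensity $h\,dm$. By \eqref{eq:B}, the real and imaginary parts of $R_n(v^i\otimes e_{\xi^i})$ have $P_h$-variance at most $B/b_n$. Hence $E_h\Phi(R_n)=\Phi(\bar R_n^h)+O(b_n^{-1/2})$ uniformly in these $h$. Now \eqref{eq:entropy} with $F=b_n\Phi(R_n)$ shows that the lower limit in \eqref{eq:main} is nonnegative.

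\textit{Step 2: the control representation.} Let $m(S_0)<\infty$. For $\xi=\xi^i$ put
\[
Y_k^i=E\big[e_\xi(\theta^kX)\,\big|\,N|_{S_0}\big]=\exp\Big(\Psi(\xi)-\int_{S_0}g_k\,dm\Big)\prod_{s\in N|_{S_0}}(1+g_k(s)),
\]
and let $F=b_n\phi\big((n^{-1}\sum_kv^i_{n,k}Y^i_k)_{i\le p}\big)$. For fixed $n$, $F\to b_n\Phi(R_n)$ boundedly and almost surely as $S_0\uparrow S$. It is therefore enough to bound $\log Ee^F$ uniformly in $S_0$.

We have $|Y_k^i|\le1$, and adding a point $s$ changes $F$ by at most $d_n(s)$. Take $Q$ and $h_t$ from Lemma \ref{lem:poisson}(b), and put $\bar h=\int_0^1h_t\,dt$. This is a random element of $\cH$. It satisfies $|\bar h-1|\le d_ne^{d_n}$, so $\int(\bar h-1)^2\,dm\le Bb_n$. By convexity of $H$,
\[
\log Ee^F\le E_Q\big[F-H(\bar h)\big].
\]
The upper bound in \eqref{eq:main} will follow if $E_Q|F/b_n-\Phi(\bar R_n^{\bar h})|\to0$ uniformly in $S_0$. Since $\phi$ is Lipschitz, it suffices to fix $i$, drop it from the notation, and show that
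\begin{equation}\label{eq:goal}
\Delta_n:=\frac1n\sum_{k=1}^nv_{n,k}\big(Y_k-w_k(\bar h)\big)\longrightarrow0\quad\text{in $Q$-probability, uniformly in }S_0 .
\end{equation}
Note that $|\Delta_n|\le2$.

\textit{Step 3: multiplicative martingales.} Define
\[
M_k(t)=\exp\Big(-\int_0^t\!\!\int_{S_0}g_kh_{t'}\,dm\,dt'\Big)\prod_{s\in N_t}(1+g_k(s)).
\]
Then $Y_k=w_k(\bar h)M_k(1)$ by \eqref{eq:w}. Moreover, $M_k(1)-1$ is the integral of $M_k(t-)g_k(s)$ with respect to the arrivals compensated under $Q$. Since $|1+g_k|=1$, \eqref{eq:g} gives $|M_k(t)|\le e^{D_k/2}$, where $D_k=\int|g_k|^2e^{d_n}\,dm$ is deterministic. Using $|g_k|\le2$ and \eqref{eq:B},
\[
\frac1n\sum_{k=1}^nD_k\le\int|g_0|^2\,dm+\frac2{b_n}\int d_n(e^{d_n}-1)\,dm\le\int|g_0|^2\,dm+2B=:D .
\]
Fix $K>0$ and let $\mathcal G=\{k\le n:D_k\le K\}$. At most $Dn/K$ indices lie outside $\mathcal G$. For $w\in\mathbb C^n$ put
\[
\Xi(w)=\frac1n\sum_{k\in\mathcal G}v_{n,k}w_k\big(M_k(1)-1\big).
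\]
Then
\begin{equation}\label{eq:Xi}
|\Delta_n-\Xi(w(\bar h))|\le2D/K,\qquad|\Xi(w)-\Xi(w')|\le(1+e^{K/2})\|w-w'\| .
\end{equation}

If $w$ is \emph{deterministic} and $|w_k|\le1$, then $\Xi(w)$ is a compensated integral whose integrand is bounded by $e^{K/2}d_n(s)/b_n$. For $0<\tau\le e^{-K/2}$ and $\omega\in\{\pm1,\pm\sqrt{-1}\}$, \eqref{eq:supermart} and \eqref{eq:B} give
\[
\log E_Q\exp\big(\tau b_n\re(\omega\,\Xi(w))\big)\le\int\psi(\tau e^{K/2}d_n)e^{d_n}\,dm\le\tau^2e^KBb_n .
\]
Given $\delta>0$, a small enough $\tau$ yields $Q(|\Xi(w)|>2\delta)\le4e^{-c_1b_n}$, where $c_1>0$ depends only on $\delta$, $K$ and $B$.

The random vector $w(\bar h)$ lies in $\mathcal W_n$. Take a union bound over the $\delta$-net of Lemma \ref{lem:net}, which does not depend on $S_0$, and use \eqref{eq:Xi}. We obtain
\[
Q\Big(|\Delta_n|>2D/K+(3+e^{K/2})\delta\Big)\le4e^{o(b_n)-c_1b_n}\longrightarrow0 .
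\]
Choosing first $K$ large and then $\delta$ small proves \eqref{eq:goal}.
\end{proof}

\subsection{Processes Driven by Markov Chains}
From now on S1 and S2 hold and $b_n=n/\gamma(n)$. We fix $\alpha'$ with $1/p<\alpha'<\alpha$. For $V$ on $[0,1]$ and $g$ on $E^\Z$ write
\[
W_n(V,g)=\frac1{\gamma(n)}\sum_{k=1}^nV_{n,k}\;g\circ\theta^k .
\]
As a function on $E^\Z$, $\one_a$ means $\one_a(s_0)$.

\begin{proof}[Proof of Theorem \ref{thm:markov} and Corollary \ref{cor:functional}]
By Theorem \ref{thm:renewal}, $b_n\to\infty$ and $b_n/n\to0$. Lemma \ref{lem:moment} with $F=|zf|\wedge1$, integrated in $z$, gives \eqref{eq:cramer}. For each $z$ with $\kappa(z)<\infty$, the integral $\int(|x_0|\wedge1)(|x_j|\wedge1)\,d\mu$ is at most $\kappa(z)^2$, and it tends to $0$ by Lemma \ref{lem:corr}. So \eqref{eq:mixing} holds, and Theorem \ref{thm:general} applies. Lemma \ref{lem:liminf} gives the lower inequality in the definition of $\Gamma$-convergence of $I_n$ to $I$. Lemma \ref{lem:recovery}, with a diagonal choice over nearly optimal $q$, gives the required sequences. This proves the theorem.

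The map sending $R$ to $t\mapsto\int_{[0,t]\times\R^\Z}\varphi\,dR$ is continuous from $\cM$ to $C[0,1]$. Indeed, it is continuous for each $t$, and its values are uniformly Lipschitz. The corollary follows by the contraction principle.
\end{proof}

\begin{lemma}\label{lem:moment}
For each $\lambda>0$ there is $C$ such that, for all $n$ and all $F\ge0$ with $\|F\|_*<\infty$, the function $\beta=\gamma(n)^{-1}\sum_{k=1}^nF(s_k)$ satisfies
\[
\int\beta^2e^{\lambda\beta}\,d\mu\le Cb_n\|F\|_*^2\exp\big(C\|F\|_*^{1/\alpha'}\big).
\]
\end{lemma}

\begin{proof}
Let $U_l=\sum_{k=0}^lF(Z_k)$. Cutting the path at its visits to $a$ gives $E_yU_l\le\|F\|_*(1+\gamma(l))\le2\|F\|_*\gamma(l)$ for every $y$. Ordering the indices in $U_l^j$ and using the Markov property, we get
\begin{equation}\label{eq:kac}
E_yU_l^j\le j!\,\big(2\|F\|_*\gamma(l)\big)^j,\qquad j\ge1 .
\end{equation}
By Potter's bounds \citep[Theorem 1.5.6]{bgt}, $\gamma(l)\le C_1\big(\frac{l+1}{n+1}\big)^{\alpha'}\gamma(n)$ for $0\le l\le n$. Put $K=1\vee(4C_1\lambda\|F\|_*)^{1/\alpha'}$.

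If $n+1\ge K$, take $l+1=\lfloor(n+1)/K\rfloor$. Then \eqref{eq:kac} gives $E_y\exp(\lambda U_l/\gamma(n))\le2$ for all $y$, and $[0,n]$ is covered by at most $2K+1$ blocks of length $l+1$. If $n+1<K$, then Potter's bound with $l=0$ gives $\lambda U_n/\gamma(n)\le C_1\lambda\|F\|_*(n+1)^{1-\alpha'}\le K$. In both cases
\begin{equation}\label{eq:expmoment}
\sup_yE_y\exp\big(\lambda U_n/\gamma(n)\big)\le e^{2K+1}.
\end{equation}

The function $y\mapsto y^2e^{\lambda y}$ is convex, vanishes at $0$, and has derivative at most $2ye^{2\lambda y}$. Add the terms of $\beta$ one at a time, from $k=n$ down to $k=1$, and apply the Markov property at time $k$. This gives
\[
\int\beta^2e^{\lambda\beta}\,d\mu\le\frac n{\gamma(n)}\,\pi(F)\,\sup_yE_y\Big[\frac{2U_n}{\gamma(n)}e^{2\lambda U_n/\gamma(n)}\Big].
\]
Conclude by the Cauchy--Schwarz inequality, \eqref{eq:kac} with $j=2$, and \eqref{eq:expmoment} with $4\lambda$ in place of $\lambda$.
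\end{proof}

Put $\bar u_{n,k}=\alpha(\gamma(n)/n)(k/n)^{\alpha-1}$. By Theorem \ref{thm:renewal}, the functions $t\mapsto(n/\gamma(n))u_{\lceil nt\rceil}$ have lower limit at least $\alpha t^{\alpha-1}$ on $(0,1]$. Their integrals are at most $1=\int_0^1\alpha t^{\alpha-1}dt$. As in Scheff\'e's lemma they converge in $L^1$, that is,
\begin{equation}\label{eq:L1}
\sum_{k=1}^n|u_k-\bar u_{n,k}|=o(\gamma(n)).
\end{equation}
This averaged form of the renewal theorem is in the spirit of \citet{aaronson}. It holds even when $u_k$ itself is not regularly varying.

\begin{lemma}\label{lem:corr}
Let $g,g':E^\Z\to\mathbb C$ depend on the coordinates in $[-r,r]$, and let both be bounded in modulus by $\sum_{|j|\le r}F(s_j)$, where $\|F\|_*<\infty$. Then $\mathcal C(k):=\int g'\cdot g\circ\theta^k\,d\mu\to0$ as $k\to\infty$. If $\zeta_n\to\zeta$ and $\zeta_n'\to\zeta'$ weak-$*$ in $L^\infty[0,1]$, then
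\[
\frac1{b_n}\int W_n(\zeta_n,g)W_n(\zeta_n',g')\,d\mu\longrightarrow\mu(g)\mu(g')\int_0^1\!\!\int_0^1\zeta(t)\zeta'(t')\,\alpha|t-t'|^{\alpha-1}\,dt\,dt' .
\]
\end{lemma}

\begin{proof}
Let $g^*(y)=E_yg(Z_0,\dots,Z_{2r})$, and define $|g|^*$ in the same way. For $i\ge r$ and $j\ge1$ put
\[
\varphi_i'=\int g'\,\one\{\text{the first visit to $a$ from time $r$ on is at time }i\}\,d\mu,\qquad\varphi_j=E_a[g^*(Z_j);\,T\ge j].
\]
Both sequences are absolutely summable. Recurrence gives $\sum_i\varphi_i'=\mu(g')$, and the cycle formula gives $\sum_j\varphi_j=\pi(g^*)=\mu(g)$. For $k>2r$, decompose according to the first and the last visit to $a$ during $[r,k-r-1]$. With $u_l=0$ for $l<0$,
\begin{equation}\label{eq:decomp}
\mathcal C(k)=\mathcal C_0(k)+\sum_{i\ge r,\,j\ge1}\varphi_i'\varphi_j\,u_{k-r-i-j},
\end{equation}
where $\mathcal C_0(k)$ comes from the paths with no such visit. By the Markov property at time $r$,
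\[
\sum_{k>2r}|\mathcal C_0(k)|\le\mu(|g'|)\sup_yE_y\sum_{j=1}^T|g|^*(Z_j)\le\mu(|g'|)\sum_{i=0}^{2r}\sup_yE_y\sum_{j=1}^TF(Z_{j+i})<\infty,
\]
because the last supremum is at most $(1+i)\|F\|_*$. Since $u_k\to0$, \eqref{eq:decomp} gives $\mathcal C(k)\to0$.

For each fixed $l\ge0$, the sum $\sum_{k=1}^n|u_{k-l}-u_k|$ is at most $2\gamma(n)$, and it is $o(\gamma(n))$ by \eqref{eq:L1}. Dominated convergence in \eqref{eq:decomp}, and \eqref{eq:L1} again, yield
\[
\sum_{k=1}^n|\mathcal C(k)-\mu(g)\mu(g')\bar u_{n,k}|=o(\gamma(n)).
\]
The same holds with $g$ and $g'$ interchanged. Up to an error $o(1)$, the left side in the lemma therefore equals
\[
\mu(g)\mu(g')\,\frac1{n^2}\sum_{k\ne l}(\zeta_n)_{n,k}(\zeta_n')_{n,l}\;\alpha\Big|\frac{k-l}n\Big|^{\alpha-1}.
\]
Viewed as a step function on $[0,1]^2$, the kernel here is at most $2|t-t'|^{\alpha-1}$ and converges in $L^1$ to $\alpha|t-t'|^{\alpha-1}$. The step versions of $\zeta_n\otimes\zeta_n'$ are bounded and converge weak-$*$ to $\zeta\otimes\zeta'$. The claim follows.
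\end{proof}

\begin{lemma}\label{lem:laplace}
For real $V\in C[0,1]$, $\ b_n^{-1}\int(e^{W_n(V,\one_a)}-1)\,d\mu\to\Lambda(V)$.
\end{lemma}

\begin{proof}
Put $\tilde V_k=\gamma(n)(e^{V_{n,k}/\gamma(n)}-1)$, which is $V(k/n)+o(1)$ uniformly in $k$. Expanding $\prod_k(1+\tilde V_k\one_a(s_k)/\gamma(n))$, the left side becomes
\[
\sum_{j\ge1}\frac1n\sum_{1\le k_1<\dots<k_j\le n}\ \prod_{i=1}^j\tilde V_{k_i}\prod_{i=1}^{j-1}\frac{u_{k_{i+1}-k_i}}{\gamma(n)} .
\]
By \eqref{eq:L1}, $\gamma(n)^{-1}\sum_{l=1}^nu_l\delta_{l/n}$ converges weakly to $\alpha t^{\alpha-1}dt$ on $[0,1]$. So the $j$th term converges to the $j$th term of \eqref{eq:Lambda}. Let $M$ bound all the $|\tilde V_k|$. If every $\tilde V_k$ is replaced by $2M$, the series is at most $b_n^{-1}\int(e^{W_n(2M,\one_a)}-1)\,d\mu$, which is bounded in $n$ by Lemma \ref{lem:moment} and \eqref{eq:young}. Hence the $j$th term is at most $C2^{-j}$ in modulus, and dominated convergence applies.
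\end{proof}

For $h_n\in\cH$ we measure the density of particles of weight $z$ at the atom by
\[
q_n(t,z)=\int\one_a(s_{\lceil nt\rceil})\,h_n(z,s)\,\mu(ds).
\]
For $V=V(t,z)$ let $W_n^V(z,s)=W_n(V(\cdot,z),\one_a)(s)$. Then
\begin{equation}\label{eq:pairing}
\frac1{b_n}\int W_n^V(h_n-1)\,dm=\iint V(q_n-1)\,dt\,d\rho .
\end{equation}
A \emph{test function} is a finite sum $V(t,z)=\sum_iV^i(t)\one_{B_i}(z)$, with real $V^i\in C[0,1]$ and Borel sets $B_i$ bounded away from $0$. Taking the $B_i$ disjoint, Lemma \ref{lem:laplace} gives
\begin{equation}\label{eq:laplace}
\frac1{b_n}\int(e^{W_n^V}-1)\,dm\longrightarrow\int\Lambda(V(\cdot,z))\,\rho(dz).
\end{equation}
For $q\in\cQ$ we have
\begin{equation}\label{eq:dual}
\cI(q)=\sup_{V\text{ test}}\Big\{\iint Vq\,dt\,d\rho-\int\Lambda(V(\cdot,z))\,\rho(dz)\Big\}.
\end{equation}
To see this, take a dense sequence $V^1=0,V^2,\dots$ in $C[0,1]$. For each $z$ with $|z|>1/l$ select the best of $V^1,\dots,V^l$ in the definition of $J(q(\cdot,z))$, and use monotone convergence as $l\to\infty$. The opposite inequality is immediate.

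\begin{lemma}\label{lem:liminf}
Suppose that $H(h_n)\le C_0b_n$ along a subsequence. Then there are a further subsequence and $q\in\cQ$ such that, along it,
\begin{enumerate}[(i)]
\item $\kappa(q_n-1)\to\kappa(q-1)$ weakly in $L^1(dt\otimes\rho)$;
\item $\bar R_n^{h_n}\to R^q$;
\item $\cI(q)\le\liminf H(h_n)/b_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $r$ and $C_1$ let
\[
\hat\beta_n=\frac{C_1}{\gamma(n)}\sum_{k=1}^n\Big(\kappa(z)\one_a(s_k)+\sum_{|j|\le r}(|x_{k+j}|\wedge1)\Big).
\]
Since $\|\one_a\|_*\le2$, Lemma \ref{lem:moment} and S2 show that $\hat\beta_n$ satisfies \eqref{eq:cramer}. If $|W|\le\hat\beta_n$, then \eqref{eq:young} gives $\lambda|W||h_n-1|\le\ell(h_n)+\lambda^2|W|\hat\beta_ne^{\lambda\hat\beta_n}$. By the Cauchy--Schwarz inequality, for every $\lambda>0$,
\begin{equation}\label{eq:small}
\frac1{b_n}\int|W||h_n-1|\,dm\le\frac{C_0}\lambda+C_\lambda\Big(\frac1{b_n}\int|W|^2\,dm\Big)^{1/2}.
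\end{equation}

(i) Since $\sum_{l=1}^nu_{|k-l|}\le2\gamma(n)$, we have $b_n^{-1}\int|W_n^V|^2\,dm\le2\iint|V|^2\,dt\,d\rho$. Take $V=\kappa\one_D\operatorname{sign}(q_n-1)$, where $D\subset[0,1]\times\R$ is measurable. By \eqref{eq:pairing} and \eqref{eq:small},
\[
\iint_D\kappa|q_n-1|\,dt\,d\rho\le\frac{C_0}\lambda+C_\lambda\Big(2\iint_D\kappa^2\,dt\,d\rho\Big)^{1/2}.
\]
So $(q_n-1)/\kappa$ is uniformly integrable for the finite measure $\kappa^2\,dt\,d\rho$. The Dunford--Pettis theorem gives a subsequence and a limit $q$ as in (i). Since $q_n\ge0$, we have $q\in\cQ$.

(ii) Fix $\xi$ and put
\[
A_n(t)=\int g_{\lceil nt\rceil}(h_n-1)\,dm,\qquad A(t)=\int G_\xi(z)\big(q(t,z)-1\big)\,\rho(dz).
\]
We claim that $A_n\to A$ in the \emph{norm} of $L^1[0,1]$. Choose $|\zeta_n|\le1$ with $\int\zeta_n(A_n-A)\,dt=\|A_n-A\|_1$. It suffices to consider subsequences along which $\zeta_n\to\zeta$ weak-$*$. Put
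\[
D_n(z,\cdot)=W_n\big(\zeta_n,g_0(z,\cdot)\big)-W_n\big(\zeta,G_\xi(z)\one_a\big).
\]
Then $|D_n|\le\hat\beta_n$ for suitable $r$ and $C_1$. The functions $g_0(z,\cdot)$ and $G_\xi(z)\one_a$ have the same $\mu$-integral. When $b_n^{-1}\int|D_n(z,\cdot)|^2\,d\mu$ is expanded, the limits of the four terms given by Lemma \ref{lem:corr} therefore cancel. By Lemma \ref{lem:moment} this quantity is at most $C\kappa^2\exp(C\kappa^{1/\alpha'})$, so S2 gives $\int|D_n|^2\,dm=o(b_n)$. By \eqref{eq:pairing} and \eqref{eq:small},
\[
\int_0^1\zeta_nA_n\,dt-\iint\zeta\,G_\xi\,(q_n-1)\,dt\,d\rho=\frac1{b_n}\int D_n(h_n-1)\,dm\longrightarrow0 .
\]
The double integral tends to $\int\zeta A\,dt$ by (i), and so does $\int\zeta_nA\,dt$. This proves the claim. By \eqref{eq:w}, for continuous $v$,
\[
\bar R_n^{h_n}(v\otimes e_\xi)=\int_0^1ve^{\Psi(\xi)+A_n}\,dt\longrightarrow\int_0^1ve^{\Psi(\xi)+A}\,dt=R^q(v\otimes e_\xi),
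\]
since the exponents have nonpositive real part. By Lemma \ref{lem:tight} the sequence $\bar R_n^{h_n}$ is relatively compact, and (ii) follows.

(iii) Let $V$ be a test function. By \eqref{eq:young} and \eqref{eq:pairing},
\[
\iint Vq_n\,dt\,d\rho\le\frac{H(h_n)}{b_n}+\frac1{b_n}\int(e^{W_n^V}-1)\,dm .
\]
Since $V/\kappa$ is bounded, we may pass to the limit by (i) and \eqref{eq:laplace}. Then use \eqref{eq:dual}.
\end{proof}

\begin{lemma}\label{lem:recovery}
If $q\in\cQ$ and $\cI(q)<\infty$, then there are $h_n\in\cH$ with $\bar R_n^{h_n}\to R^q$ and $\limsup H(h_n)/b_n\le\cI(q)$.
\end{lemma}

\begin{proof}
Enumerate as $V^1,V^2,\dots$ the test functions $t^j\one_B(z)$, where $j\ge0$ and $B$ is a closed interval with rational endpoints that does not contain $0$. An element of $\cQ$ is determined almost everywhere by its integrals against these functions. Fix $l\ge1$ and $\delta>0$. Let $y,y^0\in\R^l$ have coordinates $y_i=\iint V^iq\,dt\,d\rho$ and $y_i^0=\iint V^i\,dt\,d\rho$. For $\tau\in\R^l$ put
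\[
h_n^\tau=\exp\Big(\sum_{i\le l}\tau_iW_n^{V^i}\Big)\in\cH,\qquad\Lambda_n(\tau)=\frac1{b_n}\int(h_n^\tau-1)\,dm .
\]
The functions $\Lambda_n$ are smooth and convex, and $\Lambda_n(\tau)\ge\tau\cdot y^0$. By \eqref{eq:laplace} they converge pointwise, and hence locally uniformly.

Let $\tau_n$ maximize $\tau\cdot y-\Lambda_n(\tau)-\delta|\tau|^2/2$. Comparison with $\tau=0$ gives
\[
\delta|\tau_n|^2/2\le\tau_n\cdot y-\Lambda_n(\tau_n)\le\tau_n\cdot(y-y^0),
\]
so $(\tau_n)$ is bounded. By \eqref{eq:dual} the middle term is then at most $\cI(q)+o(1)$, and hence $\delta|\tau_n|\le\sqrt{2\delta\cI(q)}+o(1)$. Take $h_n=h_n^{\tau_n}$. The first order condition reads
\[
\Big(\iint V^iq_n\,dt\,d\rho\Big)_{i\le l}=\nabla\Lambda_n(\tau_n)=y-\delta\tau_n .
\]
It follows that
\[
\frac{H(h_n)}{b_n}=\tau_n\cdot\nabla\Lambda_n(\tau_n)-\Lambda_n(\tau_n)\le\tau_n\cdot y-\Lambda_n(\tau_n)\le\cI(q)+o(1).
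\]

Letting $l\to\infty$ and $\delta\to0$ slowly with $n$, we obtain $h_n$ with $\limsup H(h_n)/b_n\le\cI(q)$ and $\iint V^i(q_n-q)\,dt\,d\rho\to0$ for every $i$. Every subsequential limit in Lemma \ref{lem:liminf}(i) is then equal to $q$. Part (ii) of that lemma gives $\bar R_n^{h_n}\to R^q$.
\end{proof}

\section{Examples of Long Range Dependent ID Processes}\label{sec:examples}

\begin{example}[Stable processes and arbitrary weights]
Let $(Z_k)$ be an irreducible chain on a countable set, let $a$ be a single state satisfying S1, and let $f\ne0$ have finite support. The number of visits to a fixed state before time $T$ is dominated by a geometric variable, uniformly in the starting point. So S2 holds for every L\'evy measure $\rho$, and the speed does not depend on $\rho$. In particular, for $\rho(dz)=|z|^{-1-\nu}dz$ with $0<\nu<2$, Theorem \ref{thm:markov} gives the process-level LDP for symmetric $\nu$-stable processes of the kind introduced by \citet{rs}. For the simple random walk on $\Z$ with holding probability $1/2$ we have $\alpha=1/2$ and $b_n\sim\sqrt{\pi n}/2$.
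\end{example}

\begin{example}[Vacant time]
Take $\rho=\delta_1$ and $f=\one_a$, and choose $c$ so that $X_k$ is the number of particles in $a$ at time $k$. Under $P^q$ the marginals are Poisson with mean $q$. Apply Corollary \ref{cor:functional} with $\varphi(y)=(1-|y_0|)_+$. The fraction of times $k\le n$ at which $a$ is vacant obeys the LDP with speed $n/\gamma(n)$ and rate function
\[
y\mapsto\inf\Big\{J(u):\ u\ge0,\ \int_0^1e^{-u(t)}\,dt=y\Big\}.
\]
The function $J$ can be evaluated through two linear Volterra equations. For $V\in C[0,1]$ let $u_+$ and $u_-$ solve
\begin{align*}
u_+(t)&=1+\int_t^1\alpha(t'-t)^{\alpha-1}V(t')u_+(t')\,dt',\\
u_-(t)&=1+\int_0^t\alpha(t-t')^{\alpha-1}V(t')u_-(t')\,dt' .
\end{align*}
The series \eqref{eq:Lambda} shows that $\Lambda(V)=\int Vu_+$ and that the gradient of $\Lambda$ at $V$ is $u_+u_-$. By Lemma \ref{lem:laplace}, $\Lambda$ is convex, and hence $J(u_+u_-)=\int_0^1Vu_+(u_--1)\,dt$.
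\end{example}

\begin{example}[The longest memory]
If $\alpha=1$, then $\Lambda(V)=\exp(\int V)-1$. So $J(u)=\ell(u)$ for constant $u\ge0$, and $J(u)=\infty$ otherwise. Only time independent $q$ have finite cost, and
\[
\cI(q)=\int(q\log q-q+1)\,d\rho
\]
is the relative entropy of the two L\'evy measures. The speed is slowly varying. For instance, $b_n\sim\log n$ when $P_a(T>n)\sim1/n$.
\end{example}

\begin{example}[The hypotheses of Theorem \ref{thm:general}]
The speed must be sublinear. Let $X$ be i.i.d.\ Poisson with mean $1$, so that $S=\Z$, $m$ is counting measure and $x_k(s)=\one\{k=s\}$. Then \eqref{eq:cramer} holds with $b_n=n$. Take $\Phi(R)=-M\int(|y_0-1|\wedge1)\,dR$. The first term of \eqref{eq:main} is at least $-1$, because $P(X_1=\dots=X_n=1)=e^{-n}$. Under any $P_h$ the $X_k$ are Poisson, so the supremum is at most $-M(1-e^{-1})$. Thus \eqref{eq:main} fails for large $M$.

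Condition \eqref{eq:cramer} cannot be omitted either. Let $S=\Z\times\{1,2,\dots\}$, $m(\{(j,l)\})=l^{-3}$ and $x_k(j,l)=\one\{j\le k<j+l\}$, and let $X_k=\int x_k\,dN$. This is the number of customers in an infinite server queue, and it is mixing. Take $b_n=\log n$ and $\Phi(R)=-M\int(1-|y_0|)_+\,dR$. With probability of order $1/n$ some customer is present throughout $[1,n]$, so the first term of \eqref{eq:main} is at least $-1+o(1)$. On the other hand,
\[
\int\psi(\beta_n/2)\,dm\le\sqrt n\int\beta_n^2\,dm=O(n^{-1/2}\log^3n).
\]
By \eqref{eq:young}, the Poisson means $E_hX_k$, $k\le n$, have average at most $EX_0+2H(h)/b_n+o(1)$. By Jensen's inequality, the upper limit of the supremum in \eqref{eq:main} is at most $\sup_{t\ge0}(-Me^{-EX_0-2t}-t)$. This is less than $-1$ for large $M$.
\end{example}

\end{document}
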